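\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\dd}{{\bf d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact vortex ground state and the spin structure of triplet pairing in a heavy Fermion superconductor UPt$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Knight shift of UPt$_3$ is measured in the vortex state, but the pairing states proposed for it were deduced with the spin directions held fixed in space. We remove this assumption in the Ginzburg-Landau theory near $H_{c2}$, allowing any arrangement of vortices and any texture of the $\dd$ vector. For quartic coefficients $\beta_2\le-\beta_1/2$, which include the BCS value, we find an exact ground state. It is unitary and gives the observed pattern of shifts in the A, B and C phases, with a sharp $\dd$-vector rotation. The threshold $-\beta_1/2$ is optimal. In the non-unitary spin scenario, by contrast, three degenerate spin components cannot leave the shift unchanged in any direction. For the measured $\beta_2/\beta_1\ge0.2$, every direction carries at least 12\% of the condensate.
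\end{abstract}

\maketitle

Among the candidates for spin-triplet superconductivity, UPt$_3$ offers unusually detailed information on the spin of a Cooper pair~\cite{review}. It has two transitions $T_{c1}$ and $T_{c2}$ in zero field, and three vortex phases A, B and C which meet at a tetracritical point. Tou {\it et al.}~\cite{tou} measured the $^{195}$Pt Knight shift (KS) in all three phases. The KS drops for ${\bf H}\parallel{\bf b}$ in the A and B phases, drops for ${\bf H}\parallel{\bf c}$ only below $H_{rot}\sim2$\,kG, and does not change for ${\bf H}\parallel{\bf a}$ (Table~I).

Which pairing state lies behind this pattern is still disputed. Machida and Ohmi~\cite{mo} explained it by a spin scenario with one orbital function and a nearly degenerate spin triplet. Their B phase is the non-unitary state $\hat{\bf b}+i\hat{\bf c}$, which turns into $\hat{\bf b}+i\hat{\bf a}$ at $H_{rot}$. Later work introduced two orbital functions and the unitary planar state $\hat{\bf b}\phi_1+\hat{\bf c}\phi_2$~\cite{mno,planar}. The $E_{2u}$ scenario~\cite{sauls} locks $\dd$ to the $c$-axis and does not account for the pattern. The spin susceptibility of uniform states is now well understood~\cite{uniform}. In the Ginzburg-Landau (GL) region it does not separate the first two proposals, since both have the same spin directions.

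These identifications prescribe the spin direction of each component throughout the sample. The experiment, however, is done among vortices, and a $\dd$ vector which rotates under 2\,kG may also rotate around a vortex core. Skyrmion lattices are known to form in the spin scenario near $H_{c1}$~\cite{kr}. Textured lattices have also been found at high vortex density for spinor condensates and equal-spin pairing, by comparing states with small unit cells~\cite{spin1,two}. For a {\it scalar} order parameter near $H_{c2}$, the minimization over all configurations was achieved only recently~\cite{scalar}, following the proof of universal optimality of the triangular lattice~\cite{openai}.

The purpose of this paper is to carry out that minimization for a spin triplet and to derive the KS from it. We extend the scalar theorem to the full gap matrix, and find that the vortex state distinguishes unitary from non-unitary pairing where the uniform theory does not. We first state our three assumptions.

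The first concerns the order parameter,
$\dd({\bf k},{\bf r})=\sum_\mu\phi_\mu({\bf k})\dd_\mu({\bf r})$.
Each $\dd_\mu$ is an unrestricted complex three-vector, and the $\phi_\mu$ are real and orthonormal. We treat one orbital function, as in Ref.~\cite{mo}, and also two. In the latter case $\phi_1\phi_2$ is odd under a mirror reflection and $\phi_1^2/\phi_2^2$ is not constant. The quartic energy is that of Ref.~\cite{mo} averaged over the Fermi surface, with $\beta_1>0$ and $\beta_1+\beta_2>0$. BCS theory gives $\beta_2=-\beta_1/2$. The spin scenario needs $\beta_2>0$, and the specific heat jumps then give $\beta_2/\beta_1\simeq0.2$--$0.5$~\cite{sauls}.

The second is that the gradient energy does not mix components and has the same mass anisotropy for all of them. Its overall size may differ between components. This holds for ${\bf H}\parallel{\bf c}$ in Ref.~\cite{mo}. It also holds for the doublet $k_z(k_x^2-k_y^2)$, $2k_zk_xk_y$ on an axially symmetric Fermi surface~\cite{sauls}.

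The third is that the GL parameter is large and the system is near $H_{c2}$. The induction is then uniform, and after rescaling the axes all components lie in one lowest Landau level (LLL). We measure lengths in the magnetic length. We admit every configuration which is periodic on some cell, of any shape and with any number $N$ of flux quanta. Variation along ${\bf H}$ only adds gradient energy and is omitted.

Let $\av{\cdots}$ denote the spatial average and $[\cdots]$ the Fermi surface average. The free energy density is
\begin{equation}
F=\sum_\mu\av{\dd_\mu^\dagger E_\mu\dd_\mu}
+\tfrac12\av{[\beta_1|\dd|^4+\beta_2|\dd\cdot\dd|^2]},
\label{F}
\end{equation}
where $E_\mu$ is the $3\times3$ matrix
\begin{equation}
E_\mu=\alpha_0(T-T_\mu)+K_\mu H+\Lambda_\mu+\tfrac12\Delta\chi_P{\bf H}{\bf H}^T .
\end{equation}
Here $K_\mu H$ is the LLL energy, and the real symmetric matrix $\Lambda_\mu$ contains all spin anisotropy. For one orbital function we absorb $[\phi^4]$ into the $\beta$'s. The KS drop is proportional to
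\begin{equation}
\delta\chi=\Delta\chi_P\sum_\mu\av{|\hat{\bf H}\cdot\dd_\mu|^2}.
\end{equation}

Let $\psi_A$ be the triangular Abrikosov lattice with $\av{|\psi_A|^2}=1$. Its reciprocal lattice ${\cal L}$ has cell area $2\pi$. With $t=e^{-2\pi/\sqrt3}=0.02658$,
$$
\beta_A=\av{|\psi_A|^4}=\sum_{q\in{\cal L}}e^{-q^2/2}=1+6t+6t^3+\cdots=1.1596 .
$$
We call a state {\it rigid} if it has the form $\psi_A({\bf r})\dd_0({\bf k})$.

Our basic tool is the following inequality. {\it If $\Delta({\bf r})$ is a symmetric matrix whose entries are LLL functions, then}
\begin{equation}
\av{{\rm tr}(\Delta\Delta^\dagger)^2}\ge\beta_A\,{\rm tr}\big(\av{\Delta\Delta^\dagger}^2\big).
\label{main}
\end{equation}
The $1\times1$ case is the scalar theorem~\cite{scalar}. We follow its Fourier method. The new step is to show that the structure factor of the whole matrix is both positive and self-dual. This step is needed because no single spin axis diagonalizes a general texture.

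Let $\Gamma$ be the reciprocal lattice of the periodic cell, so that its own cell has area $2\pi/N$. On the $N$-dimensional LLL,
$$
\av{f^*e^{iq\cdot r}g}=e^{-q^2/4}\av{f|T_q|g},\qquad q\in\Gamma .
$$
The magnetic translations $T_q$ are unitary and obey $T_qT_p=e^{iq\wedge p}T_pT_q$. They are scalars for $q\in N\Gamma$, and those with $q\in\Gamma/N\Gamma$ form an orthogonal basis of operators~\cite{haldane}. Parseval's identity for this basis, applied to $T_pXT_p^\dagger$ and $Y$, reads
\begin{equation}
\sum_{q\in\Gamma/N\Gamma}\!e^{iq\wedge p}\,{\rm tr}(T_qX)\,{\rm tr}(T_q^\dagger Y)=N\,{\rm tr}(T_pXT_p^\dagger Y).
\label{pars}
\end{equation}
Define
$$
S(q)=\sum_{\alpha\gamma}\Big|\sum_\beta\av{\Delta_{\gamma\beta}|T_q|\Delta_{\alpha\beta}}\Big|^2\ge0 .
$$
The left side of Eq.~(\ref{main}) is $\sum_{q\in\Gamma}e^{-q^2/2}S(q)$, and the right side is $\beta_AS(0)$.

Put $X=|\Delta_{\alpha\beta}\rangle\langle\Delta_{\gamma\beta}|$ and $Y=|\Delta_{\gamma\delta}\rangle\langle\Delta_{\alpha\delta}|$ in Eq.~(\ref{pars}), and sum over all four indices. The left side becomes $\sum_qe^{iq\wedge p}S(q)$. The right side becomes
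$N\sum_{\beta\delta}|\sum_\alpha\av{\Delta_{\alpha\delta}|T_p|\Delta_{\alpha\beta}}|^2$,
which equals $NS(p)$ because $\Delta$ is symmetric. Thus $S$ is its own discrete Fourier transform.

For a radial Schwartz function $h$, write $\hat h(p)=\int h(q)e^{iq\wedge p}d^2q/2\pi$. Poisson summation gives $\sum_{q\in\Gamma}h(q)e^{iq\wedge p}=N\sum_{l\in N\Gamma}\hat h(p+l)$. Since $S$ has period lattice $N\Gamma$, it follows that
\begin{equation}
\sum_{q\in\Gamma}h(q)S(q)=\sum_{q\in\Gamma}\hat h(q)S(q).
\label{dual}
\end{equation}

We now quote the sharp Gaussian minorant of Ref.~\cite{openai}, rescaled to our units. There is a real radial Schwartz function with $h\le e^{-q^2/2}$ and $\hat h\ge0$ everywhere, and with equality in both at every nonzero point of ${\cal L}$. Poisson summation over ${\cal L}$ gives $1-h(0)+\hat h(0)=\beta_A$. By Eq.~(\ref{dual}),
$$
\sum_q e^{-q^2/2}S=\sum_q\big(e^{-q^2/2}-h+\hat h\big)S\ge\beta_AS(0),
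$$
which proves Eq.~(\ref{main}).

Only the last digits of the constant depend on Ref.~\cite{openai}. With $L_m$ the Laguerre polynomials, $L_m(q^2)e^{-q^2/2}$ changes sign under the transform for odd $m$, so its sum against $S$ vanishes. The identity
$$
1+\frac{39L_1(x)-6L_3(x)}{212}=\frac{(x-7)^2(x+5)}{212}
$$
then gives Eq.~(\ref{main}) with $245/212=1.1557$ in place of $\beta_A$.

For a triplet, $\Delta=i(\dd\cdot\sigma)\sigma_2$ is symmetric and $\Delta\Delta^\dagger=|\dd|^2+i(\dd\times\dd^*)\cdot\sigma$. Since $|\dd\times\dd^*|^2=|\dd|^4-|\dd\cdot\dd|^2$, Eq.~(\ref{main}) yields at each ${\bf k}$
\begin{equation}
\av{2|\dd|^4-|\dd\cdot\dd|^2}\ge\beta_A\av{|\dd|^2}^2 .
\label{minus}
\end{equation}

Let us apply this to two orbital functions. Denote the lowest eigenvalue of $E_\mu$ by $\epsilon_\mu$ and a real unit eigenvector for it by ${\bf n}_\mu$. Put $g_{\mu\nu}=[\phi_\mu^2\phi_\nu^2]$ and
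$$
f(w_1,w_2)=\sum_\mu\epsilon_\mu w_\mu+\tfrac12(\beta_1+\beta_2)\beta_A\sum_{\mu\nu}g_{\mu\nu}w_\mu w_\nu .
$$
This function is strictly convex, so it has a unique minimum on $w_\mu\ge0$.

{\it (I) Let $\beta_2\le-\beta_1/2$, and suppose that we can choose ${\bf n}_1\perp{\bf n}_2$. Then the minimum of $F$ over all configurations is $\min f$. It is attained by the unitary state
\begin{equation}
\dd=\psi_A({\bf r})\big(\sqrt{w_1}\,\phi_1{\bf n}_1+\sqrt{w_2}\,\phi_2{\bf n}_2\big),
\label{gs}
\end{equation}
with $w_\mu$ the minimizer of $f$. In every ground state $\av{|\dd_\mu|^2}=w_\mu$, and $\dd_\mu({\bf r})$ lies in the lowest eigenspace of $E_\mu$ at every point. The same holds for ${\bf n}_1={\bf n}_2$, with $\phi_2$ replaced by $i\phi_2$.}

To see this, write $\beta_1|\dd|^4+\beta_2|\dd\cdot\dd|^2$ as
\begin{align*}
&(\beta_1+\beta_2)\big(2|\dd|^4-|\dd\cdot\dd|^2\big)\\
&\qquad-(\beta_1+2\beta_2)\big(|\dd|^4-|\dd\cdot\dd|^2\big).
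\end{align*}
The second line is nonnegative, and Eq.~(\ref{minus}) bounds the first. For an arbitrary state put $v_\mu=\av{|\dd_\mu|^2}$ and $v_{12}={\rm Re}\av{\dd_1^\dagger\dd_2}$. Mirror symmetry gives $[\phi_1^3\phi_2]=[\phi_1\phi_2^3]=0$, so
$[\av{|\dd|^2}^2]=\sum g_{\mu\nu}v_\mu v_\nu+4g_{12}v_{12}^2$. Therefore
\begin{equation}
F\ge f(v_1,v_2)+\sum_\mu\av{\dd_\mu^\dagger(E_\mu-\epsilon_\mu)\dd_\mu}.
\label{low}
\end{equation}
Both states named in (I) have $|\dd\cdot\dd|=|\dd|^2=|\psi_A|^2(w_1\phi_1^2+w_2\phi_2^2)$, and hence $F=f(w_1,w_2)$. The last term of Eq.~(\ref{low}) is nonnegative and must vanish in any ground state. This proves (I).

The phase diagram in $H$ vs $T$ follows at once. For a hexagonal doublet $g_{11}=g_{22}=3g_{12}$. The A phase ($w_2=0$) occupies $\epsilon_1<0$, $\epsilon_2\ge\epsilon_1/3$. The C phase ($w_1=0$) occupies $\epsilon_2<0$, $\epsilon_1\ge\epsilon_2/3$. The B phase lies between them. If the symmetry breaking field makes orbital 1 condense first at low $H$ and orbital 2 at high $H$, four second order lines meet at $\epsilon_1=\epsilon_2=0$.

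We analyze the KS with $\Lambda_1=-\gamma\hat{\bf b}\hat{\bf b}^T$ and $\Lambda_2=-\lambda\hat{\bf c}\hat{\bf c}^T$. For ${\bf H}\parallel{\bf a}$ we have ${\bf n}_1=\hat{\bf b}$ and ${\bf n}_2=\hat{\bf c}$, so the KS never changes. For ${\bf H}\parallel{\bf b}$ the directions are the same, provided $\gamma>\frac12\Delta\chi_PH^2$ up to the BC boundary. The KS then drops from $T_{c1}$ and is unchanged in the C phase. For ${\bf H}\parallel{\bf c}$, ${\bf n}_2$ jumps from $\hat{\bf c}$ into the basal plane at
$$
H_{rot}=(2\lambda/\Delta\chi_P)^{1/2}.
$$
The KS drops from $T_{c2}$ below this field and not at all above it. This reproduces Table~I. The planar state is the one proposed in Refs.~\cite{mno,planar}. What (I) adds is that no texture or lattice of fractional vortices has lower energy, and that all ground states share its KS, except exactly at $H_{rot}$.

\begin{table}
\caption{KS drop $\delta\chi/\Delta\chi_P$ in the exact ground state, and the observations of Ref.~\cite{tou} as summarized in Ref.~\cite{mo}.}
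\begin{ruledtabular}
\begin{tabular}{lcccl}
${\bf H}$&A&B&C&observed drop\\
\hline
$a$&0&0&0&none\\
$b$&$w_1$&$w_1$&0&from $T_{c1}$, none in C\\
$c$, $H<H_{rot}$&0&$w_2$&--&from $T_{c2}$\\
$c$, $H>H_{rot}$&0&0&0&none\\
\end{tabular}
\end{ruledtabular}
\end{table}

We next show that the condition on $\beta_2$ cannot be relaxed. Consider a rigid stationary state with $\dd_0=\eta_b\phi_1\hat{\bf b}+\eta_c\phi_2\hat{\bf c}$ and $\eta_c>0$. We allow $\phi_1=\phi_2$, which is the spin scenario. Let $E_2$ be diagonal in the crystal axes, with entries $\epsilon_a,\epsilon_b,\epsilon_c$. The rotation occurs at $\epsilon_a=\epsilon_c$, whatever the gradient coefficients are.

{\it (II) If $|\beta_2|<\beta_1/2$, every such state is unstable at the rotation field. Moreover, for any $\beta_2>0$ the state $\hat{\bf b}+i\hat{\bf c}$ of the spin scenario is unstable whenever}
\begin{equation}
\epsilon_a-\epsilon_{bc}<0.206\,|\epsilon_{bc}|,\qquad \epsilon_{bc}=\tfrac12(\epsilon_b+\epsilon_c).
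\label{crit}
\end{equation}

The mechanism is the relative displacement of two vortex lattices, familiar from Ref.~\cite{two}. Put $P=[\phi_2^2|\dd_0|^2]$ and $P'=[\phi_2^2\,\dd_0\cdot\dd_0]$, so that $|P'|\le P$. Stationarity in $\eta_c$ gives $\epsilon_c=-\beta_A(\beta_1P+\beta_2{\rm Re}P')$. Adding $u({\bf r})\phi_2\hat{\bf a}$ to $\dd$ changes $F$ in second order by
$$
Q=\epsilon_a\av{|u|^2}+\beta_1P\av{|\psi_A|^2|u|^2}
+\beta_2{\rm Re}\big(P'^*\av{\psi_A^{*2}u^2}\big).
$$

In complex coordinates $\psi_A=\vartheta(z)e^{-|z|^2/4}$ with $\vartheta$ entire. Its magnetic translate by $s$ is
$$
\psi_s=\vartheta(z-s)\,e^{s^*z/2-|s|^2/4-|z|^2/4}.
$$
We take $s$ to be a rational multiple of a vortex lattice vector, with $2s$ not in that lattice. Then $\psi_s$ is periodic on an enlarged cell, and all averages with net Bloch momentum $\pm2s$ vanish. Two standard overlaps remain~\cite{rl}. The first is
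$$
I(s)=\av{|\psi_A|^2|\psi_s|^2}=\sum_{q\in{\cal L}}e^{-q^2/2}\cos q\cdot s .
$$
Poisson summation gives $\sum_{\cal L}q^2e^{-q^2/2}=\beta_A$, so $I=\beta_A(1-|s|^2/4)+O(s^4)$. The second is
$$
J(s)=\av{\psi_A^{*2}\psi_s\psi_{-s}}=e^{-|s|^2/2}\big(\beta_A+c\,s^2+O(s^4)\big),
$$
as follows by expanding $\vartheta(z-s)\vartheta(z+s)$. The sixfold symmetry of $|J|$ forces $c=0$.

Take $u=\psi_s+e^{i\chi}\psi_{-s}$, with $\chi$ chosen to minimize $Q$. At $\epsilon_a=\epsilon_c$,
\begin{align*}
Q/2&\le\beta_1P(I-\beta_A)+|\beta_2P'|(\beta_A-|J|)\\
&=-\tfrac14\beta_A\big(\beta_1P-2|\beta_2P'|\big)|s|^2+O(s^4).
\end{align*}
This is negative for small $s$, which proves the first claim.

For $\hat{\bf b}+i\hat{\bf c}$, the two stationarity conditions add up to $\epsilon_{bc}=-\beta_A\beta_1P$. Take $u=\psi_s$ with $s$ at the center of a triangle of vortices, where $I=1-3t+6t^3-\cdots=0.9204$. Then $Q=\epsilon_a-(I/\beta_A)\epsilon_{bc}$ with $I/\beta_A=0.7937$, which gives Eq.~(\ref{crit}).

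One might hope that some non-rigid state of the spin scenario still keeps $\dd$ perpendicular to one axis, and so saves Table~I. Near the degeneracy this is impossible. For one orbital function let $E$ be any Hermitian matrix, so that a term $i{\bf H}\cdot(\dd\times\dd^*)$ is also allowed. Let $\epsilon_0$ be its lowest eigenvalue, and suppose $\bar\epsilon=\frac13{\rm tr}E<0$. Put
$$
r=(\epsilon_0/\bar\epsilon)^2,\quad \theta=\min(1,2\beta_2/\beta_1),\quad u_T=1.0178 .
$$

{\it (III) Let $\beta_2>0$. There are states with $F<-\bar\epsilon^2/(2\beta_1u_T)$. In every such state, and so in every ground state, the fraction $x=\av{|{\bf e}\cdot\dd|^2}/\av{|\dd|^2}$ along any real unit vector ${\bf e}$ obeys}
\begin{equation}
\Big(x-\frac13\Big)^2\le\frac23\left\{\frac{1}{\beta_A}\Big(1+\frac{u_Tr-1}{\theta}\Big)-\frac56\right\}.
\label{frac}
\end{equation}

For the proof put $w=\av{|\dd|^2}$ and $R_{ij}={\rm Re}\av{d_i^*d_j}/w$, and write the quartic energy as $\frac12\beta_1Uw^2$. Apply the scalar case of Eq.~(\ref{main}) to ${\bf n}\cdot\dd$ and average over real unit vectors ${\bf n}$. Since
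$\overline{n_in_jn_kn_l}=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/15$, we obtain
$$
\av{|\dd|^4+\tfrac12|\dd\cdot\dd|^2}\ge\beta_Aw^2\big(\tfrac12+{\rm tr}R^2\big).
$$
Also $\av{|\dd|^4}\ge w^2$, and ${\rm tr}R^2\ge x^2+\frac12(1-x)^2$. Combining the two quartic bounds with weights $\theta$ and $1-\theta$ gives
\begin{equation}
U\ge1-\theta+\theta\beta_A\left\{\tfrac56+\tfrac32\big(x-\tfrac13\big)^2\right\}.
\label{U}
\end{equation}

As a competitor we use a skyrmion lattice of the kind found in Ref.~\cite{spin1}. With $\kappa^2=\sqrt3\pi/4$, $\sigma=0,1$ and ${\bf r}=(r_1,r_2)$, let
$$
\chi_\sigma=\sum_{p\equiv\sigma\,({\rm mod}\,2)}e^{i\pi p^2/4+ip\kappa r_1-(r_2-2p\kappa)^2/4}.
$$
These are LLL functions for half the field, so their products lie in our LLL. The state
$$
\dd=\big(\chi_0^2-\chi_1^2,\ i(\chi_0^2+\chi_1^2),\ 2\chi_0\chi_1\big)
$$
has $\dd\cdot\dd=0$ and $|\dd|^2=2n^2$, where $n=|\chi_0|^2+|\chi_1|^2$. In the double sum for $n$, fix the difference $2m$ of the two indices and apply Poisson summation to their mean. This gives $n\propto\sum_qe^{-q^2/2+iq\cdot r}$ with $q=(2m\kappa,\pi(l+m/2)/\kappa)$ and $l,m$ integers. These points form ${\cal L}$. Hence
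$$
U=\frac{\av{n^4}}{\av{n^2}^2}=\frac{1+36t^2+48t^3+90t^4+\cdots}{(1+6t^2+\cdots)^2}=1.01774,
$$
which is less than $u_T$.

Global spin rotations preserve $U$, and the quadratic energy averages over them to $\bar\epsilon w$. Some rotation therefore has quadratic energy at most $\bar\epsilon w$, and optimizing $w$ gives $F<-\bar\epsilon^2/(2\beta_1u_T)$. On the other hand every state has $F\ge-\epsilon_0^2/(2\beta_1U)$. Any state with $F<-\bar\epsilon^2/(2\beta_1u_T)$ thus has $U\le u_Tr$, and Eq.~(\ref{U}) gives Eq.~(\ref{frac}).

For three degenerate components $r=1$. Then $x\ge0.12$ in every direction if $\beta_2/\beta_1\ge0.2$, and $x\ge0.16$ if $\beta_2/\beta_1\ge0.5$. If two components are degenerate and the third is raised by $\delta$, Eq.~(\ref{frac}) excludes $x=0$ once $|\epsilon_0|>15.3\,\delta$ or $|\epsilon_0|>5.3\,\delta$, respectively.

This is the situation of the spin scenario at its tetracritical field, about 4\,kG for ${\bf H}\parallel{\bf a}$~\cite{review}. There $\hat{\bf b}$ and $\hat{\bf c}$ are degenerate. If $\hat{\bf a}$ and $\hat{\bf c}$ have the same stiffness, then $\delta=\lambda(1+H^2/H_{rot}^2)\approx5\lambda$. Reference~\cite{mo} takes $\lambda/\alpha_0$ to be a few mK. For 2\,mK, the state $\hat{\bf b}+i\hat{\bf c}$ is unstable from about 50\,mK below the tetracritical point, and every state with $d_a=0$ is excluded as a ground state from 55--155\,mK below it. The KS should then drop for ${\bf H}\parallel{\bf a}$, whereas the scan at 4.7\,kG shows no change~\cite{tou}. Giving $\hat{\bf a}$ and $\hat{\bf c}$ very different stiffnesses would avoid this particular conflict. It would abandon the near $SO(3)$ symmetry, however, and would not remove the instability at $H_{rot}$.

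The tendency to a third component persists beyond the LLL. Take the full GL functional of the spin scenario in a uniform induction, at any $T$ and with any gradient coefficients. Let $\epsilon_j$ be the lowest eigenvalue of the quadratic operator for $d_j$. For a nonzero periodic solution with $d_a=0$, put $w_j=\av{|d_j|^2}$ and $w=w_b+w_c$. Multiplying the GL equations by $\dd^*$ gives
$$
\epsilon_bw_b+\epsilon_cw_c+\av{\beta_1|\dd|^4+\beta_2|\dd\cdot\dd|^2}\le0 .
$$
Now average the second variation in $d_a$ over its phase and over an orthonormal basis of its own lowest level, on a large multiple of the cell. The basis has uniform total density in the limit, so the average tends to $\epsilon_a+\beta_1w$. Stability thus requires
$$
\epsilon_aw-\epsilon_bw_b-\epsilon_cw_c\ge\beta_1\big(\av{|\dd|^4}-w^2\big)+\beta_2\av{|\dd\cdot\dd|^2}.
$$
The right side is strictly positive. Otherwise $\dd=(0,1,\pm i)\eta$ with $|\eta|$ constant, which is impossible because $\eta$ must have vortices. At triple degeneracy, therefore, every solution with $d_a=0$ is unstable at every temperature.

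Result (I) can be tested by tilting ${\bf H}$ through an angle $\varphi$ from $c$ toward $a$. Then ${\bf n}_1=\hat{\bf b}$, and ${\bf n}_2$ stays in the $ac$-plane, so (I) still applies. Diagonalizing $E_2$ gives, with $y=H^2/H_{rot}^2$,
$$
\frac{\delta\chi}{\Delta\chi_Pw_2}=\frac12+\frac{\cos2\varphi-y}{2\sqrt{1-2y\cos2\varphi+y^2}} .
$$
This is the usual spin-flop law, and by (I) the vortices do not alter it. By (II), for $|\beta_2|<\beta_1/2$ a textured state must intervene near $H_{rot}$ instead.

Some limitations should be kept in view. Results (I)--(III) are exact for Eq.~(\ref{F}), which is the leading order when the $|\epsilon|$'s are small compared with the Landau level spacing. The data at the lowest fields and temperatures lie outside this range, and the figures in mK above are estimates. The $E_{1u}$ orbital functions of Ref.~\cite{planar} have gradient mixing terms, which (I) does not cover. A value of $\beta_2$ slightly above $-\beta_1/2$ might give a textured window too narrow to have been seen. Finally, we do not explain the suppression of $H_{c2}$ along the $c$-axis~\cite{sauls} or the Kerr signal in the B phase~\cite{kerr}. The planar state preserves time reversal, although above $H_{rot}$ the chiral state $\hat{\bf b}(\phi_1+i\phi_2)$ is degenerate with it by (I) and has the same KS.

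In conclusion, we have solved the vortex problem near $H_{c2}$ for a triplet superconductor with $\beta_2\le-\beta_1/2$, without restricting the lattice or the spin texture. The unitary planar state is an exact ground state and yields the KS pattern of UPt$_3$. The non-unitary state originally deduced from that pattern is unstable at its own rotation field for $0<\beta_2<\beta_1/2$. Near triple degeneracy, the ground states which replace it show a KS drop in every direction.

\end{document}
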